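\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sEnd}{\underline{\operatorname{End}}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cExt}{\mathcal{E}xt}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\wt}{\operatorname{wt}}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Thm}[Lem]{Theorem}

\title{Betti Tables of MCM Modules Over the Cone of an Arbitrary Plane Cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Betti tables of the indecomposable graded maximal Cohen-Macaulay modules over $k[x,y,z]/(f)$ for every nonzero cubic form $f$ over an algebraically closed field. For smooth cubics this is a theorem of Pavlov.

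The answer takes exactly five forms. If the cubic is singular and irreducible, or is a product of linear forms, then the Betti table of any maximal Cohen-Macaulay module without free summands is also that of an indecomposable one. For a conic and a line, indecomposability amounts to two inequalities, which depend on whether the line is tangent to the conic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A plane cubic need not be an elliptic curve. It may have a node or a cusp, break into a conic and a line or into three lines, or contain a multiple line. This paper is about graded modules over the cones of all these curves. Throughout, $k$ is an algebraically closed field of any characteristic, $f\in S=k[x,y,z]$ is a nonzero cubic form, and
$$
R=S/(f),\qquad C=\operatorname{Proj}R .
$$
Maximal Cohen-Macaulay (MCM) modules are always finitely generated and graded. They correspond to coherent sheaves of pure dimension one on $C$ and, by \cite{Ei}, to matrix factorizations of $f$.

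We recall the earlier work. For smooth $C$, Pavlov \cite{P1} combined Orlov's equivalence \cite{Or} with Atiyah's classification \cite{At} to list the Betti tables of indecomposable MCM modules. Up to shifts and syzygies they have two shapes. He treated other elliptic normal curves in \cite{P2}, and G\'elinas \cite{Ge} solved the same problem for the form $XY(X-Y)(X-\lambda Y)$.

On a singular cubic an indecomposable sheaf need not be semistable. If $C$ is a cycle of projective lines (a nodal cubic, a conic with a secant line, or a triangle), the indecomposable torsion free sheaves were classified by Drozd and Greuel \cite{DG}; see also \cite{BBDG}. Explicit matrix factorizations are given in \cite{Ba} for the nodal cubic in low rank, and in \cite{BD,CJKR} for $xyz$. For the three other reduced singular cubics the classification of vector bundles is wild \cite{DG}. We know of no earlier list of the Betti tables of indecomposable modules for a singular cubic. Here we give the list for every cubic.

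The first step is an elementary change of coordinates on Betti tables.

\begin{Thm}\label{formula}
Let $M$ be an MCM module without free summands. There is a unique finitely supported sequence $c=(c_n)_{n\in\Z}$ of non-negative integers such that the Betti numbers of the minimal complete resolution of $M$ are
$$
\beta_{i,j}(M)=c_{2j-3i}+c_{2j-3i+1}.
$$
\end{Thm}

We call $c$ the \emph{profile} of $M$. Passing to $M(-1)$ translates the profile by $2$, and passing to the syzygy module translates it by $3$. So Betti tables up to shifts and syzygies are profiles up to translation. For $n\in\Z$ define $\rho_n\in\{0,1,2\}$ by
$$
\rho_n\equiv c_{n-1}-c_{n-2}+c_{n-3}-\cdots \pmod 3 .
$$
For $\varepsilon\in\{0,1\}$ put, with congruences modulo $2$,
$$
u_\varepsilon=\#\{n\equiv\varepsilon : c_n \text{ is odd}\},\qquad
v_\varepsilon=\sum_{n\equiv\varepsilon}\lfloor c_n/2\rfloor+\sum_{n\not\equiv\varepsilon}c_n .
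$$

\begin{Thm}\label{main}
A nonzero finitely supported sequence $c$ of non-negative integers is the profile of an indecomposable non-free MCM module over $R$ if and only if it satisfies the condition listed for $C$.
\begin{enumerate}
\item $C$ is smooth: $c$ is a translate of $(a,b)$ with $a\equiv b \pmod 3$, or of $(1,3r-1,1)$ with $r\geq1$.
\item $C$ is nodal or cuspidal: $\rho_n\leq c_n$ for all $n$. Equivalently, $c$ is a sum of translates of $(3)$ and $(1,1)$.
\item $C$ is a smooth conic with a secant line: $u_\varepsilon\leq v_\varepsilon+1$ for $\varepsilon=0,1$.
\item $C$ is a smooth conic with a tangent line: $u_\varepsilon\leq \max(1,2v_\varepsilon)$ for $\varepsilon=0,1$.
\item $f$ is a product of three linear forms, distinct or not: no condition.
\end{enumerate}
\end{Thm}

Case (1) restates \cite[Theorem 1.2]{P1}, and we do not reprove it. The families $G_\lambda(r,d)$ and $F_r$ of that theorem have profiles $(d,3r-2d)$ and $(1,3r-1,1)$. Cases (2)--(5) are proved in Section \ref{sing}, without using Orlov's equivalence or a classification of sheaves.

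Most of the work lies in constructing the modules. We glue sheaves of different slopes at the singular points of $C$. The role of non-locally free Harder-Narasimhan factors in unstable indecomposable objects was identified by Burban and Kreu{\ss}ler \cite{BK}, and our zigzag constructions are modelled on the strings of \cite{DG}. The numerical invariants of the modules are discussed in Section \ref{num}. The examples in Section \ref{ex} show that the five answers are different.

\section{Preliminaries}

\subsection{MCM modules and matrix factorizations}
Let $M$ be an MCM module without free summands, and let
$$
0\to P_1\xrightarrow{A}P_0\to M\to0
$$
be its minimal free resolution over $S$. Then $A$ is square, $B=fA^{-1}$ has entries in $S$, and all nonzero entries of $A$ and $B$ have positive degree. Such a pair $\{A,B\}$ is a \emph{reduced} matrix factorization of $f$. By \cite{Ei}, this gives a bijection on isomorphism classes that respects direct sums. Repeating $A$ and $B$ modulo $f$ gives the minimal complete resolution, so $\beta_{i+2,j+3}=\beta_{i,j}$. Passing to the syzygy module exchanges $A$ and $B$ and preserves indecomposability.

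\subsection{Sheaves and their extensions}
Unless we say otherwise, a \emph{sheaf} is a coherent $\O_C$-module with no nonzero subsheaf of finite length. The functor $\Gamma_*(F)=\bigoplus_jH^0(F(j))$ is an equivalence from sheaves to MCM modules, and we apply the terminology of modules to sheaves.

Write $\chi(F(j))=e(F)j+\chi(F)$. The \emph{slope} of $F$ is $\chi(F)/e(F)$. There are no nonzero maps from a semistable sheaf to one of smaller slope. The semistable sheaves of a given slope form an abelian category of finite length, closed under extensions, whose simple objects are the stable sheaves \cite[Chapter 1]{HL}.

Suppose that $C$ is reduced. For $i\geq1$ the coherent module $\cExt^i(X,Y)$ has finite length, is supported at the singular points, and is $2$-periodic in $i$. The local-to-global spectral sequence gives
\begin{equation}\label{lg}
\begin{gathered}
0\to H^1(\cHom(X,Y))\to\Ext^1(X,Y)\to\bigoplus_p\Ext^1(X_p,Y_p)\to0,\\
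\Ext^2(X,Y)=\bigoplus_p\Ext^2(X_p,Y_p).
\end{gathered}
\end{equation}
We write $\sEnd(X)$ for the product over the singular points $p$ of the algebras $\End(X_p)$ modulo maps that factor through a free module. It is isomorphic to $\Ext^2(X,X)$ as a vector space.

\subsection{Two criteria for indecomposability}
Both criteria are standard. For the second, compare \cite{GG}.

\begin{Lem}\label{ind}
Let $0\to Y\to E\to X\to0$ be a non-split sequence with $X$ and $Y$ indecomposable and $\Hom(Y,X)=0$. Then $E$ is indecomposable.
\end{Lem}
\begin{proof}
An idempotent of $E$ preserves $Y$ and acts as $0$ or $1$ on each of $Y$ and $X$. If the two values differ, it splits the sequence. If they agree, it equals $0$ or $1$.
\end{proof}

\begin{Lem}\label{graded}
A finite-dimensional $\Z$-graded algebra $\mathcal A$ with $\mathcal A_0=k$ is local.
\end{Lem}
\begin{proof}
Homogeneous elements of nonzero degree are nilpotent. A product of two of them of opposite degrees is therefore a non-invertible scalar, hence zero. So they span an ideal of codimension one. Its image in any simple quotient of $\mathcal A$ is spanned by matrices of trace zero, so it is a proper ideal and vanishes. Hence this ideal is the radical.
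\end{proof}

\section{A Formula for Graded Betti Numbers}

Let $\{A,B\}$ be the reduced matrix factorization of $M$, and choose homogeneous bases of $P_0$ and $P_1$. Let $V_{2j+1}$ be the span of the basis vectors of $P_0$ of degree $j$, and $V_{2j}$ the span of those of $P_1$ of degree $j+1$. Put $V=\bigoplus V_n$. Together $A$ and $B$ form an operator $D$ on $S\otimes V$ with $D^2=f$. Its component $V_n\to V_m$ vanishes unless $n-m$ is odd and $m\leq n+1$, and has entries of degree $(n-m+3)/2$. Conversely, any such pair $(V,D)$ is a reduced matrix factorization.

The linear entries of $D$ form maps $d_n:S\otimes V_n\to S\otimes V_{n+1}$, and $D^2=f$ gives $d_{n+1}d_n=0$.

\begin{Prop}\label{profile}
Let $c_n$ be the rank of $d_n$. Then $\dim V_n=c_{n-1}+c_n$.
\end{Prop}
\begin{proof}
Choose a point $a\in k^3$ with $f(a)=1$ at which every $d_n$ has rank $c_n$, and substitute $(x,y,z)=ua$. We obtain a reduced factorization of $u^3$ over $k[u]$. By the graded Smith normal form it is a direct sum of factorizations $\{u,u^2\}$ and $\{u^2,u\}$. The change of bases does not affect the ranks of the $d_n$. Each summand has one basis vector in some $V_n$ and one in $V_{n+1}$, and contributes $1$ to the rank of $d_n$ and nothing to the other ranks.
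\end{proof}

Theorem \ref{formula} follows for $i=0,1$, and then for all $i$ by periodicity. Uniqueness holds because the numbers $c_{n-1}+c_n$ determine a finitely supported sequence. Thus $c_n$ accounts for $c_n$ generators of degree $\lfloor n/2\rfloor$ and $c_n$ relations of degree $\lceil n/2\rceil+1$. For the sheaf $F$ corresponding to $M$ we get
\begin{equation}\label{echi}
\begin{gathered}
e(F)=\deg\det A=\sum_j(c_{2j}+2c_{2j+1}),\\
\chi(F)=\sum_j\bigl((1-j)c_{2j}+(1-2j)c_{2j+1}\bigr).
\end{gathered}
\end{equation}

Let $\delta_n$ be the sequence with a single $1$ in position $n$. By \eqref{echi}, a sheaf whose profile is a multiple of $\delta_n$ has slope $1-n/2$. If $L\subset C$ is a line and $Q\subset C$ is a conic, then $\O_L(-j)$ has profile $\delta_{2j}$ and $\O_Q(-j)$ has profile $\delta_{2j+1}$. If $Q\cong\P^1$, the line bundle of degree $1-2j$ on $Q$ is the cokernel of a $2\times2$ linear matrix and has profile $2\delta_{2j}$.

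\begin{Lem}\label{add}
Let $0\to Y\to E\to X\to0$ be an exact sequence of sheaves, where $X$ and $Y$ have no free summands. Suppose that, for some $n$, the profile of $X$ is supported in $[n,\infty)$ and that of $Y$ in $(-\infty,n+1]$. Then $E$ has no free summands, and its profile is the sum of the two profiles.
\end{Lem}
\begin{proof}
Put $j=\lfloor n/2\rfloor$ and $j'=\lceil n/2\rceil$. The module $\Gamma_*X$ has generators in degrees $\geq j$ and relations in degrees $\geq j'+1$. The module $\Gamma_*Y$ has generators in degrees $\leq j'$ and relations in degrees $\leq j+2$. The resolution of $Y$ on $\P^2$ shows that $H^1(Y(i))=0$ for $i\geq j$. So the generators of $\Gamma_*X$ lift, and the sequence stays exact under $\Gamma_*$. The horseshoe lemma gives a block triangular matrix factorization of $\Gamma_*E$. The off-diagonal block of $A$ has entries of degree at least $(j'+1)-j'=1$, and that of $B$ has entries of degree at least $(j+3)-(j+2)=1$. Hence the factorization is reduced.
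\end{proof}

\section{The Cone over a Singular Cubic}\label{sing}

\subsection{Irreducible cubics and three distinct lines}

\begin{Prop}\label{necirr}
If $f$ is irreducible, the profile of every MCM module without free summands satisfies $\rho_n\leq c_n$ for all $n$. For any sequence $c$, this condition holds if and only if $c$ is a sum of sequences $3\delta_n$ and $\delta_n+\delta_{n+1}$.
\end{Prop}
\begin{proof}
Suppose that $V'\subset V$ is a graded subspace with $S\otimes V'$ stable under $D$. Then $V'$ is a reduced factorization, with some profile $c'$. Its determinant is a power of $f$ up to a scalar, so $\sum(-1)^mc'_m\equiv0\pmod3$ by \eqref{echi}.

There is nothing to prove if $c_n\geq2$. If $c_n=0$, take $V'=V_{\leq n}$, which gives $\rho_n=0$. If $c_n=1$, the linear matrix $d_n$ is the product of a column and a row, one of which is constant.
\begin{itemize}
\item Suppose the column is a constant vector $v\in V_{n+1}$. Then $d_{n+1}v=0$, and $V'=V_{\leq n}\oplus kv$ is stable, with profile $(c_m)_{m\leq n}$. Hence $\rho_n=1$.
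\item Suppose the row is constant, with kernel $V_n'\subset V_n$. Then $d_{n-1}$ lands in $S\otimes V'_n$, and $V'=V_{<n}\oplus V'_n$ is stable, with profile $(c_m)_{m<n}$. Hence $\rho_n=0$.
\end{itemize}

For the second claim, note that $\rho_{n+1}\equiv c_n-\rho_n\pmod 3$. If $\rho_n\leq c_n$ for all $n$, then $c_n-\rho_n-\rho_{n+1}$ is a non-negative multiple of $3$. So $c$ is the sum of $\sum\rho_n(\delta_{n-1}+\delta_n)$ and sequences $3\delta_n$. Conversely, if such a sum contains $\delta_{n-1}+\delta_n$ exactly $m$ times, then $\rho_n\equiv m\pmod 3$, so $\rho_n\leq m\leq c_n$.
\end{proof}

For the rest of this subsection $C$ is a nodal cubic, a cuspidal cubic, or a union of three distinct lines. In the first two cases let $G$ be the trivial group. In the last case $f=xyz$ or $f=xy(x+y)$ in suitable coordinates, and we let $G$ be a linear group of order three that permutes the lines cyclically. In all cases $G$ is transitive on the components and on the singular points of $C$. Pullback by $G$ preserves profiles and stability.

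\begin{Lem}\label{glue}
Let $X$ and $Y$ be sheaves that are not locally free. Then for some $g\in G$ there is a non-split sequence $0\to Y\to E\to g^*X\to0$ in which $E$ is not locally free.
\end{Lem}
\begin{proof}
Let $\ell^i(X,Y)$ be the length of $\cExt^i(X,Y)$, and put $\theta=\ell^2-\ell^1$. This is the Herbrand difference \cite[Section 10]{Bu}. It extends to all coherent $\O_C$-modules as $\ell^{2i}-\ell^{2i-1}$ for $i\gg0$. It is additive on short exact sequences in each argument, and vanishes if either argument has finite projective dimension. A positive multiple of the class of any point has finite projective dimension, so $\theta$ depends only on the ranks of its arguments on the components of $C$.

In particular $\theta(X,Y)=0$ if $X$ has the same rank on all components. For three lines, a direct computation gives $\theta(\O_{L_i},\O_{L_j})=-1$ for $i\neq j$, and so $\theta(\O_{L_i},\O_{L_i})=2$. If $X$ has ranks $r_1,r_2,r_3$, then
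\begin{equation}\label{theta}
\theta(X,X)=\sum_{i<j}(r_i-r_j)^2 .
\end{equation}

Let $m_p(X)$ be the size of the reduced matrix factorization over $\O_{\P^2,p}$ of the non-free part of $X_p$. The $\Z/2$-graded $\Hom$ complex of two such factorizations is free of total rank $4m_p(X)m_p(Y)$. Its differential vanishes modulo the maximal ideal, and its homology is $\Ext^1(X_p,Y_p)\oplus\Ext^2(X_p,Y_p)$. Reducing modulo one regular parameter at most doubles the length of the homology. After doing this twice we get
\begin{equation}\label{size}
\ell^1(X,Y)+\ell^2(X,Y)\geq\sum_pm_p(X)m_p(Y).
\end{equation}

The sheaf $\tilde X=\bigoplus_{g\in G}g^*X$ has constant rank and is non-free at every singular point. So $\ell^1(\tilde X,Y)=\ell^2(\tilde X,Y)>0$. After replacing $X$ by some $g^*X$ we have $\ell^1(X,Y)>0$. By \eqref{lg} there is an extension $E$ of $X$ by $Y$ that is non-split at some point. If $E$ is not locally free, we are done.

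Otherwise each $Y_p$ is a first syzygy of $X_p$, and $\bigoplus_p\Ext^1(X_p,Y_p)\cong\sEnd(X)$. An element of this algebra gives an extension with locally free middle term only if it is invertible. By \eqref{lg} it suffices to find a nonzero non-invertible element, that is, to show that $\dim\sEnd(X)=\ell^2(X,X)$ is at least $2$. If the rank of $X$ is not constant, this follows from \eqref{theta}. If it is constant, then $\ell^1(X,X)=\ell^2(X,X)$. Moreover $m_p(X)\geq2$ wherever $X$ is not free, since the cokernel of a reduced $1\times1$ factorization has rank one on some component through $p$ and rank zero on another. Now \eqref{size} gives $\ell^2(X,X)\geq2$.
\end{proof}

\begin{Prop}\label{exirr}
On a nodal or cuspidal cubic, every nonzero sum of sequences $3\delta_n$ and $\delta_n+\delta_{n+1}$ is the profile of an indecomposable sheaf. On three distinct lines, every nonzero sum of sequences $\delta_n$ is.
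\end{Prop}
\begin{proof}
We first realize each generating sequence by a stable sheaf that is not locally free. For three lines take $\O_{L_1}(-j)$ and $\O_{L_1\cup L_2}(-j)$.

For an irreducible cubic with normalization $\nu:\P^1\to C$, the sheaves $\nu_*\O(d)$ are stable and not locally free, with $e=3$ and $\chi=d+1$. By Proposition \ref{necirr} and \eqref{echi}, their profiles are $3\delta_{2j}$, $\delta_{2j}+\delta_{2j+1}$ and $\delta_{2j+1}+\delta_{2j+2}$, for $\chi=3-3j$, $2-3j$ and $1-3j$ respectively. Taking a syzygy and twisting gives a non-locally free sheaf $X$ with profile $3\delta_1$. It has rank two and $\chi(X)=3$, and it is generated by its three sections. If it were not stable, it would have a saturated rank one subsheaf with $\chi\geq2$, hence with two independent sections. The quotient would be generated by one section, so it would be $\O_C$ and would split off. This is impossible. The twists of $X$ give the remaining profiles $3\delta_{2j+1}$.

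Next let $X$ be one of these stable sheaves and let $m\geq1$. Start with $X$ and apply Lemma \ref{glue} $m-1$ times, each time adding a quotient $g^*X$. The result is semistable and not locally free, and its profile is $m$ times that of $X$ by Lemma \ref{add}. A non-split extension with simple quotient does not enlarge the socle. So the result has simple socle among semistable sheaves of its slope, and is indecomposable.

Finally, write $c$ as a sum of multiples of distinct generating sequences. Take the corresponding indecomposable sheaves $X_1,\dots,X_N$ in order of decreasing slope. The slopes are distinct, that of $\delta_n+\delta_{n+1}$ lying strictly between those of $3\delta_n$ and $3\delta_{n+1}$. Put $Y_1=X_1$, and use Lemma \ref{glue} to construct non-split sequences
$$
0\to Y_{i-1}\to Y_i\to g_i^*X_i\to0
$$
with $Y_i$ not locally free. Comparing slopes gives $\Hom(Y_{i-1},g_i^*X_i)=0$. So $Y_N$ is indecomposable by Lemma \ref{ind}, and has profile $c$ by Lemma \ref{add}.
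\end{proof}

This proves case (2) of Theorem \ref{main}, and case (5) for reduced $C$.

\subsection{A conic and a line}
Let $C=L\cup Q$, where $Q$ is a smooth conic with equation $q$. The scheme $Z=L\cap Q$ has length two. Its ring $\Lambda$ is $k\times k$ in the secant case and $k[t]/(t^2)$ in the tangent case.

\begin{Lem}\label{ranks}
Let $F$ be an indecomposable sheaf of rank $r$ on $L$ and rank $s$ on $Q$. Then $r\leq\max(1,2s)$. In the secant case $r\leq s+1$.
\end{Lem}
\begin{proof}
Let $F_L$ and $F_Q$ be the restrictions of $F$ to the two components, modulo torsion. There is an exact sequence $0\to F\to F_L\oplus F_Q\to T\to0$ in which both $F_L$ and $F_Q$ map onto $T$. So $T$ is a $\Lambda$-module of length at most $2s$. Write $F_L=\bigoplus_d\O_L(d)\otimes W_d$, and let $T_{>d}$ be the image of the summands of degree greater than $d$.

If all the maps $W_d\to\Hom(\O_L(d),T_{>d-1}/T_{>d})$ are injective, then $r\leq2s$. Otherwise some summand $\O_L(d)$ maps into $T_{>d}$. Since $H^0(\O_L(i))\to H^0(\O_Z(i))$ is onto for $i\geq1$, this map lifts to a map into the summands of degree greater than $d$. Subtracting the lift gives a direct summand of $F_L$ that maps to zero in $T$. It is a summand of $F$, so $r=1$.

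The second claim can be read off from the classification in \cite{DG}. Here is a direct proof. Let $\mathcal B$ be the image of $F\otimes F^\vee$ in $\cEnd(F)$. Since $F$ is reflexive, $\mathcal B^\vee\cong\cEnd(F)$. Since $\omega_C\cong\O_C$, Serre duality gives $h^i(\mathcal B)=h^{1-i}(\cEnd(F))$. The exact sequence
$$
0\to H^0(\mathcal B)\to\End(F)\to\sEnd(F)\to H^1(\mathcal B)\to H^1(\cEnd(F))\to0
$$
now shows that the image $I$ of $\End(F)$ in $\sEnd(F)$ has half the dimension of $\sEnd(F)$.

At each node, $F$ is a direct sum of copies of $\O_C$, $\O_L$ and $\O_Q$. Let $m_1,\dots,m_4$ be the multiplicities of $\O_L$ and $\O_Q$ at the two nodes. Then $\sEnd(F)=\prod\operatorname{Mat}_{m_i}(k)$. The radical of the local algebra $I$ can be made strictly triangular, so
$$
\tfrac12\sum m_i^2=\dim I\leq1+\tfrac12\sum m_i(m_i-1).
$$
Hence $2\geq\sum m_i\geq2|r-s|$.
\end{proof}

\begin{Prop}
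The conditions in cases (3) and (4) of Theorem \ref{main} are necessary.
\end{Prop}
\begin{proof}
After passing to the syzygy module if necessary, we may take $\varepsilon=0$. With $r$ and $s$ as above, $r+2s=e(F)=u_0+2v_0$ by \eqref{echi}.

Choose a nonzero minor of $d_n$ of size $c_n$. It has degree $c_n$. If the corresponding submatrix has corank $\kappa$ at the generic point of $Q$, then $q^\kappa$ divides the minor. So $d_n$ has rank at least $c_n-\lfloor c_n/2\rfloor$ at that point. The matrix $A$ has size $\sum c_n$ and is block triangular, with diagonal blocks $d_n$ for even $n$. Its corank at the generic point of $Q$ is $s$, so $s\leq v_0$. Hence $r\geq u_0$, and Lemma \ref{ranks} gives the result.
\end{proof}

For the converse, call a line bundle on $L$ or on $Q$ a \emph{piece}. Consider a nonempty list of pieces, $a$ of them on $L$ and $b$ on $Q$, and let $c$ be the sum of their profiles. Order the list by decreasing slope. Among pieces of equal slope, put those on $L$ first.

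\begin{Prop}\label{balanced}
If $|a-b|\leq1$, there is an indecomposable sheaf with profile $c$.
\end{Prop}
\begin{proof}
Let $W_0$ be the piece in position $\lceil(a+b)/2\rceil$. Name the pieces as follows, each group in the order of the list:
\begin{itemize}
\item $W_{-m},\dots,W_{m'}$ are the pieces on the same component as $W_0$;
\item $X_1,\dots,X_l$ are the pieces on the other component that precede $W_0$;
\item $Y_{-l'},\dots,Y_{-1}$ are the pieces on the other component that follow $W_0$.
\end{itemize}
The numbers $l-m'$ and $l'-m$ have sum $1\pm(a-b)$. Their difference is $0$ if $a+b$ is odd and $-1$ if $a+b$ is even. So both lie in $\{0,1\}$.

Let $W$, $X$, $Y$ be the three direct sums. Trivialize the pieces near $Z$, using the same trivialization for isomorphic pieces. By \eqref{lg}, $\Ext^1$ between pieces on different components is a free $\Lambda$-module of rank one. So we can define $\alpha\in\Ext^1(W,X)$ and $\beta\in\Ext^1(Y,W)$ by matrices over $\Lambda$:
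$$
\alpha(W_j)=\sigma X_j+\tau X_{j+1},\qquad\beta(Y_j)=\sigma'W_j+\tau'W_{j+1},
$$
where terms with missing indices are omitted. In the tangent case take $\sigma=\sigma'=1$ and $\tau=\tau'=t$. In the secant case take $\sigma=\tau'=(1,0)$ and $\sigma'=\tau=(0,1)$. Because $l-m'$ and $l'-m$ lie in $\{0,1\}$, the nonzero entries of $\alpha$ and $\beta$ join all the pieces into a path.

Since $\tau\tau'=0$, the product of the two matrices is zero. By \eqref{lg} the Yoneda product can be computed locally, where it is bilinear, so $\alpha\beta=0$ in $\Ext^2(Y,X)$. Therefore there is a sheaf $F$ with a filtration whose successive factors are $X$, $W$, $Y$, with extension classes $\alpha$ and $\beta$. Now $\alpha$ vanishes on $W_{<0}$, and $\beta$ has no component in $W_{>0}$. So $F$ also has a filtration with factors $X\oplus W_{<0}$, $W_0$ and $W_{>0}\oplus Y$. By Lemma \ref{add}, its profile is $c$.

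We have $\Hom(X,W)=\Hom(W,Y)=0$ because of the supports. Our rule for equal slopes makes every $X_i$ of strictly larger slope than every $Y_j$, so $\Hom(X,Y)=0$. Thus an endomorphism of $F$ induces endomorphisms of $X$, $W$ and $Y$. Their restrictions to $Z$ are matrices $g,h,g'$ over $\Lambda$ with
$$
g\alpha=\alpha h,\qquad h\beta=\beta g' .
$$
In each of these matrices, the entry from the $i$-th piece to the $j$-th is zero if the slope drops, and lies in $k$ if the slopes are equal. In particular it lies in $k$ whenever $j\geq i$. Let $\mathcal A$ be the algebra of all triples with these properties.

Give an entry $\lambda$ from $i$ to $j$ the degree $i-j+\deg\lambda$. Here $\deg t=1$ in the tangent case, and $\Lambda$ has degree zero in the secant case. In the tangent case $\alpha$ and $\beta$ are homogeneous. In the secant case their components at each of the two points are homogeneous. In both cases $\mathcal A$ is graded. A triple of degree zero is diagonal with constant entries, since a nonzero multiple of $t$ from $i$ to $i+1$ is not allowed. The equations make these entries equal along the path, so $\mathcal A_0=k$.

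By Lemma \ref{graded}, an idempotent of $F$ maps to $0$ or $1$ in $\mathcal A$. If it maps to $0$, the induced idempotents of $X$, $W$ and $Y$ have rank zero, so it is zero. Hence $F$ is indecomposable.
\end{proof}

The tangent case needs one more construction. For any basis $e_1,\dots,e_m$ we write $\tilde e_j=e_j+te_{j+1}$, where $e_{m+1}=0$.

\begin{Lem}\label{flag}
Let $e_1,\dots,e_m$ be a basis of a free module over $k[t]/(t^2)$, and let $h$ be an endomorphism preserving all the submodules $\langle\tilde e_1,\dots,\tilde e_j\rangle$. Then $h$ is upper triangular modulo $t$, say with diagonal entries $\lambda_j$. If $j<m$ and the coefficient of $e_{j+1}$ in $h(e_j)$ lies in $k$, then $\lambda_j=\lambda_{j+1}$.
\end{Lem}
\begin{proof}
The first claim is clear, and it forces the coefficient in question to be zero. In every element of $\langle\tilde e_1,\dots,\tilde e_j\rangle=\langle e_1,\dots,e_{j-1},\tilde e_j\rangle$, the coefficient of $e_{j+1}$ is $t$ times that of $e_j$. For $h(\tilde e_j)$ this says $\lambda_{j+1}t=\lambda_jt$.
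\end{proof}

\begin{Prop}\label{tangent}
Suppose that $L$ is tangent to $Q$, that the pieces on $L$ are pairwise non-isomorphic, and that $b\leq a\leq2b$. Then there is an indecomposable sheaf with profile $c$.
\end{Prop}
\begin{proof}
Let $p$ be the point of tangency. Put $\oo=\O_{Q,p}$ and $\oo'=\O_{L,p}$, with fraction fields $K$ and $K'$. Then $\O_{C,p}=\oo'\times_\Lambda\oo$. Let $t$ be a uniformizer of $\oo$. Let $e_1,\dots,e_b$ be the standard basis of $K^b$, indexed by the pieces on $Q$ in order, and let $K^j$ be the span of $e_1,\dots,e_j$.

\emph{Step 1: a chain of lattices.} Define $\Delta_i\subset K^b$ for $i\in\Z$ by $\Delta_{i-2b}=t^2\Delta_i$ and
\begin{align*}
\Delta_{2j}&=\langle\tilde e_1,\dots,\tilde e_j\rangle+t^2\oo^b&&(0\leq j\leq b),\\
\Delta_{2j+1}&=\langle e_1,\dots,e_j,te_{j+1}\rangle+t^2\oo^b&&(0\leq j<b).
\end{align*}
This is an increasing chain with steps of length one, and $\Delta_{2j}/\Delta_{2j-2}$ is cyclic.

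A \emph{block} is a maximal interval $J=(j_0,j_1]$ of indices of isomorphic pieces on $Q$. For a lattice $\Delta$, let $\Delta^J$ be the image of $\Delta\cap K^{j_1}$ in $K^{j_1}/K^{j_0}$. If $|J|\geq2$, call the following residues modulo $2b$ \emph{bad} for $J$: the odd integers between $2j_0$ and $2j_1$, the integer $2j_0$ if $j_0>0$, and the integer $2j_1$ if $j_1<b$. A block of size one has no bad residues. We claim:
\begin{enumerate}
\item[($*$)] If $i$ is not bad for $J$, then $\Delta_i^J$ has a basis $e'_1,\dots,e'_{|J|}$ such that every lattice $\langle\tilde e'_1,\dots,\tilde e'_l\rangle+t^2\Delta_i^J$ equals $\Delta_{i'}^J$ for some even $i'$.
\end{enumerate}
For $|J|=1$ the only lattices in question are $t^2\Delta_i^J$ and $\Delta_i^J$, and we will not need ($*$); we then take any generator as $e'_1$ and exclude this case from the claim.

Let $|J|\geq2$. Let $w_j$ be the image of $\tilde e_j$ for $j_0<j<j_1$, and let $w_{j_1}$ be the image of $e_{j_1}$. For $j_0\leq j\leq j_1$, let $G_j$ be the lattice with basis
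\begin{equation}\label{basis}
t^2w_{j+1},\dots,t^2w_{j_1},\ w_{j_0+1},\dots,w_j .
\end{equation}
If $0\leq i\leq2b$ is not bad, the definition of $\Delta_i$ gives $\Delta_i^J=G_{j_0}$ for $i\leq2j_0$, and $\Delta_i^J=G_{j_1}$ for $i\geq2j_1$, and $\Delta_i^J=G_j$ for $i=2j$ strictly in between. So each $G_j$ is obtained from an even $i$. By periodicity it suffices to prove ($*$) for the lattices $G_j$. Adding the vectors \eqref{basis} to $t^2G_j$ one at a time gives
$$
t^2G_{j+1}\subset\dots\subset t^2G_{j_1}=G_{j_0}\subset G_{j_0+1}\subset\dots\subset G_j .
$$
So we may take the basis $e'_l$ for which the $\tilde e'_l$ are the vectors \eqref{basis}.

\emph{Step 2: avoiding the bad residues.} Choose a subset of $\Z$ that is invariant under translation by $2b$, contains all even integers, and has $a$ elements in each period. Let $\iota$ be an increasing bijection from $\Z$ onto this subset. Let $i(J)$ be the number of pieces on $L$ that precede the block $J$. We claim that for some $s$ and all $J$, the integer $\iota(s+i(J))$ is not bad for $J$.

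As $s$ runs through $\Z/a$, this integer runs once through the $a$ residues of the subset. The odd bad residues of different blocks are distinct, so together they exclude at most $a-b$ values of $s$. A block $J$ has at most $|J|$ even bad residues, and the first block has at most $|J|-1$. These exclude at most $b-1$ further values. So a suitable $s$ exists.

Put $\Gamma_i=\Delta_{\iota(s+i)}$. Then $\Gamma_0=t^2\Gamma_a$, and each $\Gamma_i/\Gamma_{i-1}$ is nonzero and cyclic. Choose $\gamma_i\in\Gamma_i$ generating this quotient.

\emph{Step 3: the sheaf.} The ring $\oo'$ acts on $\Gamma_a/\Gamma_0$ through $\Lambda$. Consider the $\O_{C,p}$-module
$$
N=\Bigl\{(\xi,\eta)\in\oo'^a\oplus\Gamma_a:\ \sum\xi_i\gamma_i\equiv\eta \bmod\Gamma_0\Bigr\}.
$$
An initial segment of our list, with $i$ pieces on $L$ and $j$ pieces on $Q$, gives the submodule $N\cap(K'^i\oplus K^j)$. Its projection to $K^b$ is $\Gamma_i\cap K^j$. Taking the initial segments that do not split a block, we get a filtration of $N$. The factor for a piece on $L$ is free of rank one over $\oo'$, and we identify it with the stalk of that piece. The factor for a block $J$ is $\Gamma_{i(J)}^J$. We identify it with the stalk of the sum of the pieces in $J$ by sending the basis $e'_l$ of Step 1 to one fixed generator in each summand.

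By \eqref{lg} and induction along the filtration, there is a filtered sheaf $F$ whose factors are the pieces on $L$ and the sums over the blocks, together with a filtered isomorphism $F_p\cong N$ that induces these identifications. By Lemma \ref{add}, $F$ has profile $c$.

\emph{Step 4: indecomposability.} There are no nonzero maps from a factor to a later factor. So an idempotent $\varphi$ of $F$ preserves the filtration. It acts on $K'^a\oplus K^b$ by a pair of idempotents $(g,h)$. Since the pieces on $L$ are separate factors, $g$ preserves every $K'^i$. Hence $h$ preserves every $\Gamma_i$, and in particular every $\Delta_{2j}$. It also preserves $K^j$ whenever $j$ is the end of a block.

On the factor of a block, $\varphi$ is a matrix over $k$ in the basis $e'_l$. If the block has size at least two, ($*$) and Lemma \ref{flag} show that this matrix has a single eigenvalue. So on every block $\varphi$ acts as $0$ or $1$. Now apply Lemma \ref{flag} to $\oo^b/t^2\oo^b$, with $j$ the end of a block. It shows that consecutive blocks have the same value. After replacing $\varphi$ by $1-\varphi$ if necessary, we get $h=0$.

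Let $g$ act on $K'^i/K'^{i-1}$ by $\lambda\in\{0,1\}$. Apply $\varphi$ to the element of $N$ formed by the $i$-th basis vector of $\oo'^a$ and $\gamma_i$. This gives $\lambda\gamma_i\in\Gamma_{i-1}$, so $\lambda=0$. Therefore $g=0$ and $\varphi=0$.
\end{proof}

\begin{Prop}
The conditions in cases (3) and (4) of Theorem \ref{main} are sufficient.
\end{Prop}
\begin{proof}
After a translation we may assume that $\sum(-1)^nc_n\geq0$. For each $n$ take $c_n$ pieces of profile $\delta_n$. They lie on $L$ for even $n$ and on $Q$ for odd $n$, so $a-b\geq0$. As long as $a-b\geq2$ and two pieces on $L$ are isomorphic, replace these two by the piece on $Q$ with the same total profile $2\delta_n$. Each replacement lowers $a-b$ by $3$.

If we stop with $|a-b|\leq1$, apply Proposition \ref{balanced}. Otherwise the pieces on $L$ are pairwise non-isomorphic, $a=u_0$, $b=v_0$ and $a\geq b+2$. This contradicts the condition in case (3). In case (4) we have $a\leq2b$, and Proposition \ref{tangent} applies.
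\end{proof}

\subsection{Non-reduced cubics}
The next proposition completes the proof of Theorem \ref{main}.

\begin{Prop}\label{nonred}
Let $f=x^2w$ with $w=x$ or $w=y$. Every nonzero finitely supported sequence $c$ of non-negative integers is the profile of an indecomposable module.
\end{Prop}
\begin{proof}
For each $n$ take $c_n$ copies of the factorization with basis $e\in V_n$, $e'\in V_{n+1}$ and
$$
D_0e=xe',\qquad D_0e'=xwe .
$$
Call these copies \emph{vertices} of index $n$. Let $N=\sum c_n$. Declare $\lceil N/2\rceil$ vertices with the largest indices to be sources, and the others to be targets. Arrange all vertices in a path that starts with a source and alternates between sources and targets. Label the edges of the path $y,z,y,z,\dots$ in this order.

Consider an edge with label $v$, joining a source $(e,e')$ of index $n$ to a target $(\bar e,\bar e')$ of index $m\leq n$. Associate with it the map
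$$
\begin{array}{llll}
e\mapsto g\bar e,&e'\mapsto-g\bar e',&g=v^{(n-m+3)/2},&\text{if $n-m$ is odd},\\
e\mapsto g\bar e',&e'\mapsto-gw\bar e,&g=v^{(n-m+2)/2},&\text{if $n-m$ is even}.
\end{array}
$$
Let $\xi$ be the sum of these maps over all edges. Each of them anticommutes with $D_0$, and $\xi^2=0$. So $D=D_0+\xi$ is a reduced factorization of $f$, and its profile is $c$ by Proposition \ref{profile}.

Let $\varphi$ be a degree zero endomorphism of this factorization. Its diagonal entries are constants, and we claim that they are all equal. Comparing entries in $D\varphi=\varphi D$ shows that $(\varphi_{ii}-\varphi_{jj})D_{ji}$ lies in the ideal generated by the other entries of row $j$ and column $i$ of $D$. For the entry $x$ of a vertex, those other entries lie in $(y,z)$. For the entry $g$ in the column of $e$, they lie in $(x,z)$ if the edge has label $y$, and in $(x,y)$ if it has label $z$. In each case $\varphi_{ii}=\varphi_{jj}$. The claim follows because the path is connected.

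Now introduce weights $\wt y=-2$ and $\wt z=4$, with $\wt x=0$ if $w=x$ and $\wt x=1$ if $w=y$. Then $\wt f=0$. We can give weights to the basis vectors so that $D$ has weight zero. Indeed, we need $\wt e=\wt e'+\wt x$ at each vertex. Along an edge we need $\wt e'-\wt\bar e'$ to equal $\wt g$ in the odd case and $\wt g-\wt x$ in the even case. This difference is at most $-2$ for the label $y$ and at least $3$ for the label $z$. So $\wt e'$ increases by at least $2$ at each step of the path. Consequently the basis vectors of each $V_n$ have distinct weights.

The constant parts of the endomorphisms $\varphi$ form a subalgebra $\mathcal A\subset\prod_n\End(V_n)$, graded by weight. An element of weight zero is diagonal, hence scalar by the claim. By Lemma \ref{graded}, $\mathcal A$ is local. A direct sum decomposition of the factorization would give a nontrivial idempotent in $\mathcal A$, so there is none.
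\end{proof}

\subsection{The Hilbert series and numerical invariants}\label{num}
Theorem \ref{main} also determines the numerical invariants of indecomposable modules. By Theorem \ref{formula}, the Hilbert series and the number of generators of a module with profile $c$ are
$$
H_M(t)=\frac{\sum_j\bigl(c_{2j}+(1+t)c_{2j+1}\bigr)t^j}{(1-t)^2},\qquad\mu(M)=\sum_nc_n .
$$
The multiplicity is given by \eqref{echi}. Thus $M$ is maximally generated, meaning that $\mu(M)=e(M)$, exactly when $c_n=0$ for all odd $n$. On a smooth cubic an indecomposable module of this kind is generated in one degree. On a nodal or cuspidal cubic, the numbers of its generators in the various degrees can be arbitrary multiples of three, not all zero.

Proposition \ref{necirr} and Theorem \ref{main} give the following statement.

\begin{Cor}
Suppose that $C$ is nodal or cuspidal, or that $f$ is a product of linear forms. Then every nonzero MCM module without free summands has the same Betti table as some indecomposable MCM module.
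\end{Cor}

\section{Examples}\label{ex}

\subsection{A matrix factorization of a triple line}
For $f=x^3$ and $c=\delta_0+\delta_2$, Proposition \ref{nonred} gives
$$
A=\begin{pmatrix}x&y^2\\0&x\end{pmatrix},\qquad B=\begin{pmatrix}x^2&-xy^2\\0&x^2\end{pmatrix}.
$$
On a smooth conic with a line, this profile has $u_0=2$ and $v_0=0$. It is the profile of $\O_L\oplus\O_L(-1)$, but of no indecomposable sheaf.

\subsection{The five answers are different}
The table shows which of five profiles occur for indecomposable modules in each case of Theorem \ref{main}.
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$c$&(1)&(2)&(3)&(4)&(5)\\
\hline
$(1,1)$&yes&yes&yes&yes&yes\\
$(1,1,0,1,1)$&no&yes&yes&yes&yes\\
$(1)$&no&no&yes&yes&yes\\
$(1,1,1,1,1,0,1)$&no&no&no&yes&yes\\
$(1,0,1)$&no&no&no&no&yes\\
\hline
\end{tabular}
\end{center}

\begin{Cor}
The five sets of Betti tables in Theorem \ref{main} form a strictly increasing chain.
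\end{Cor}
\begin{proof}
The first set lies in the second by Proposition \ref{necirr}. The functions $u_\varepsilon$ are subadditive in $c$, the functions $v_\varepsilon$ are superadditive, and $u_\varepsilon\leq v_\varepsilon$ for $3\delta_n$ and $\delta_n+\delta_{n+1}$. So the second set lies in the third. The remaining inclusions are clear, and the table shows that all of them are strict.
\end{proof}

\end{document}
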